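\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\ind{\mathop{\rm ind}\nolimits}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Perturbation from symmetry beyond the Bahri--Lions exponent:
generic multiplicity and a sharp counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
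\maketitle

{\small \noindent{\sc Abstract.} -- Bahri and Lions proved that the Dirichlet problem for $-\Delta u=|u|^{p-1}u+w$ has infinitely many solutions for every $w\in L^2$ if $p<\frac n{n-2}$, and conjectured that this holds for all subcritical $p$. We show that $\frac n{n-2}$ is a true threshold. Below it, their theorem holds when the $L^{p+1}$ norm in the energy is replaced by any equivalent $C^1$ norm. For every subcritical $p\ge\frac n{n-2}$, every domain and every $w\ne0$, there is such a norm for which the problem has no solution at all. We also show that this failure is exceptional. In the whole subcritical range and in every domain, the conjectured multiplicity holds once a rank-one linear term is added to the equation, for all values of its coefficient except at most one. It holds for all smooth $w$ at once after adding almost any multiple of a fixed smoothing operator. The conjecture for the unmodified equation is not decided here.}

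\section{Introduction}

This paper is about the problem
\beq\label{P}
-\Delta u=|u|^{p-1}u+w\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
\eeq
Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $n\ge3$, $w\in L^2(\Omega)$ and $1<p<\frac{n+2}{n-2}$. The solutions are the critical points in $H^1_0(\Omega)$ of
\beq\label{E}
E(u)=\frac12\int_\Omega|\nabla u|^2dx-\frac1{p+1}N(u)^{p+1}-\int_\Omega wu\,dx,
\eeq
where $N$ is the usual norm of $L^{p+1}(\Omega)$.

For $w=0$ the functional is even and has an unbounded sequence of critical values \cite{AR73}. Bahri and Berestycki \cite{BB81}, Struwe \cite{S80} and Rabinowitz \cite{R82} showed that this remains true for every $w$ if $p$ is not too large. Bahri and Lions \cite{BL88} and Tanaka \cite{T89} reached the range $p<\frac n{n-2}$. For all subcritical $p$, Bahri \cite{B81} obtained infinitely many solutions for a residual set of forcing terms. The Bahri--Lions conjecture states that neither the restriction on $p$ nor the genericity of $w$ is needed (see also \cite[Remark 10.58]{R86} and the survey \cite{EG02}).

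To our knowledge, $p<\frac n{n-2}$ is still the best published range for arbitrary $\Omega$ and $w$. The deformation method of Bolle \cite{B99,BGT00} stops at the same exponent. Molle and Passaseo \cite{MP21} proposed to abandon deformation from symmetry and to glue solutions on small deformed cubes. Their method needs a geometric condition, which they verify for $n=1$, and they announce a result for the cube. Their proposal leads to two questions. Is the exponent $\frac n{n-2}$ a defect of the known estimates, or a real obstruction to perturbation from symmetry? If it is real, how much of the conjecture can still be obtained from the symmetry? We answer both.

Call a norm $N$ on $L^{p+1}(\Omega)$ {\em admissible} if it is equivalent to the usual one and of class $C^1$ away from the origin. The critical points of \eqref{E} then solve
\beq\label{PN}
-\Delta u=f_N(u)+w\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
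\eeq
where $f_N=N^pN':L^{p+1}\to L^{(p+1)/p}$. Like $|u|^{p-1}u$, the operator $f_N$ is continuous, odd, monotone and homogeneous of degree $p$, and the norm of $f_N(u)$ is comparable to $\|u\|_{p+1}^p$. The Palais--Smale condition holds, and the symmetric min-max levels are those of \eqref{P} up to bounded factors.

Our first result is that {\em the Bahri--Lions exponent is sharp in this class}. If $p<\frac n{n-2}$, problem \eqref{PN} has infinitely many solutions for every admissible norm and every $w$; this follows from the classical argument (Proposition \ref{PBL}). If $p\ge\frac n{n-2}$, then for every $\Omega$ and every $w\neq0$ there is an admissible norm for which \eqref{PN} has {\em no solution} (Theorem \ref{TNON}). This includes the case where $\Omega$ is a ball and $w\equiv1$. Hence no argument based only on the properties just listed can extend the theorem of Bahri and Lions, even to the endpoint.

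Our second result is that {\em the obstruction is exceptional, up to the critical exponent}. For every subcritical $p$, every $\Omega$ and every $w\in L^2(\Omega)$, the Dirichlet problem for
\beq\label{rank}
-\Delta u+\kappa\Big(\int_\Omega wu\,dx\Big)w=|u|^{p-1}u+w
\eeq
has infinitely many solutions for all $\kappa\in\R$ {\em with at most one exception}. The linear term can also be chosen independently of $w$. If $B$ is a Bessel potential of sufficiently high order, then for almost every $\kappa$ the Dirichlet problem for
\beq\label{smooth}
-\Delta u+\kappa Bu=|u|^{p-1}u+w
\eeq
has infinitely many solutions for {\em every} $w\in C^\infty(\overline\Omega)$. Both statements follow from Theorem \ref{TGEN}. In contrast with \cite{B81}, the forcing term is prescribed and only one real parameter is varied.

We do not prove or disprove the conjecture for \eqref{P} itself. The nonlinearity in our counterexample is nonlocal, and we cannot exclude that the exceptional value in \eqref{rank} is $\kappa=0$.

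The existence results use the classical observation of \cite{BB81,R82,S80}: if high critical values are absent, a symmetric set can be suspended, which raises its index by one. The usual price is an increase of the level by the size of $\int wu$. We instead suspend once for each of several bad values of $\kappa$, taken in decreasing order. The price of each step is then independent of the level. Afterwards we return to the initial value of $\kappa$ by imposing fewer linear constraints than the number of suspensions.

The counterexample starts from a diagonal problem with eigenvalues $k^{(p-1)/p}$. A forcing term whose Fourier coefficients all equal a large constant would leave it without solutions. Such a term is not square summable, but only boundedly many modes near the resonance matter. We build a nonlinear change of variables which preserves the Dirichlet integral and turns a small part of $w$ towards these modes. We then add a penalization to obtain a norm equivalent to that of $L^{p+1}$, and show that it is inactive at critical points. Finally we embed the model in $H^1_0(\Omega)$. This last step is where $p\ge\frac n{n-2}$ is needed.

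\section{Existence of infinitely many solutions}\label{S2}

We put $r=p+1$, write $\|\cdot\|_q$ for the $L^q$ norm, and let $\|u\|=\|\nabla u\|_2$. The unit sphere of $H^1_0(\Omega)$ is denoted by $\Sigma$. The letters $c,C$ stand for positive constants, and $\asymp$ means equivalence up to such constants.

In this section $N$ is an admissible norm and $B$ is a compact, self-adjoint, nonnegative operator on $L^2(\Omega)$. Its positive eigenvalues are $\beta_1\ge\beta_2\ge\dots$, and $\beta_j=0$ if $j$ exceeds the rank. Set
\[
I_\kappa(u)=\frac12\|u\|^2+\frac\kappa2\int_\Omega uBu\,dx-\frac1rN(u)^r,\qquad
E_{\kappa,w}(u)=I_\kappa(u)-\int_\Omega wu\,dx .
\]
For any of these functionals $F$ and $u\in\Sigma$, let $F^*(u)=\max_{s\ge0}F(su)$. In particular
\beq\label{Istar}
I_\kappa^*(u)=\Big(\frac12-\frac1r\Big)
\left[\frac{(1+\kappa\int_\Omega uBu\,dx)^+}{N(u)^2}\right]^{\frac r{p-1}} .
\eeq

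We use the $\Z_2$-cohomological index of Fadell and Rabinowitz (see \cite{FR78} and \cite[Chapter 2]{PAO10}). On compact symmetric sets not containing $0$ it has the following properties. It does not decrease under odd continuous maps, and $\ind S^{k-1}=k$. Suspension increases it by one. Intersection with a closed subspace of codimension $d$ decreases it by at most $d$. Let $\cG_k$ be the family of compact symmetric sets $\Gamma\subset\Sigma$ with $\ind\Gamma\ge k$, and
\[
c_k(\kappa)=\inf_{\Gamma\in\cG_k}\max_\Gamma I^*_\kappa .
\]

We also use compactly supported orthonormal wavelets of sufficiently high regularity (see \cite[Chapters 3 and 6]{M92} and \cite[Sections 1.2, 1.3]{Tr08}). In $\R^n$ we denote them by $\varphi_Q^\e$, where $Q$ is a dyadic cube of side $l(Q)\le1$ and $1\le\e\le2^n-1$. Each $\varphi^\e_Q$ is supported in a concentric dilate of $Q$ by a fixed factor. For $|\sigma|\le1$ and $1<q<\infty$, the norm of the Sobolev space $H^{\sigma,q}$ satisfies
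\beq\label{wav}
\Big\|\sum a_Q^\e\varphi_Q^\e\Big\|_{H^{\sigma,q}}\asymp
\Big\|\Big(\sum (a^\e_Q)^2\,l(Q)^{-2\sigma}|Q|^{-1}{\bf 1}_Q\Big)^{1/2}\Big\|_q .
\eeq
The same equivalence holds on the circle for the periodized wavelets $\varphi_I$. These are indexed by the dyadic arcs $I$ and form an orthonormal basis of the $L^2$ functions with mean zero.

The following growth rate is the one found in \cite{BL88,T89} through Morse indices. We give a direct proof, using the thresholding device of nonlinear approximation (compare \cite{DKLT93}).

\begin{lemma}\label{Lgrowth}
For $\kappa\ge0$ and $k$ large we have
\[
c_k(\kappa)\ge c\,k^\gamma,\qquad\mbox{where }\ \gamma=\frac{2r}{n(p-1)}>1 .
\]
\end{lemma}

\proof The inequality $\gamma>1$ is equivalent to $p<\frac{n+2}{n-2}$. By \eqref{Istar}, it suffices to find in each $\Gamma\in\cG_k$ a function with $\|u\|_r\le Ck^{-1/n}$.

Extend $u\in\Sigma$ by zero and put $a_Q^\e=l(Q)^{-1}\int u\varphi_Q^\e$, so that $\sum(a_Q^\e)^2\le C$. For $i\in\N$ write $u=P_iu+\sum_{j\ge i}u_j$, where $u_j$ collects the wavelets with $l(Q)=2^{-j}$. Here $P_iu$ lies in a fixed space of dimension at most $C2^{in}$. Associate with $u$ the coordinates of $P_iu$ and the numbers
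\[
{\rm sign}(a^\e_Q)\,\big(|a_Q^\e|-2^{-in/2}\big)^+,\qquad l(Q)\le2^{-i}.
\]
This map is odd and continuous, and on the compact set $\Gamma$ it involves finitely many coordinates. Each of its values has at most $d\le C2^{in}$ nonzero coordinates. Compose it with a Vandermonde matrix with $d$ rows, any $d$ columns of which are independent. If the map had no zero on $\Gamma$, we would get an odd map $\Gamma\to\R^d\setminus\{0\}$, and so $k\le d$.

We can therefore choose $i$ with $2^{in}\asymp k$ and $u\in\Gamma$ such that $P_iu=0$ and $|a_Q^\e|\le2^{-in/2}$ for $l(Q)\le 2^{-i}$. With $\eta=1-n(\frac12-\frac1r)>0$ we obtain
\[
\|u\|_r\le C\sum_{j\ge i}2^{-j\eta}\Big(\sum_{l(Q)=2^{-j},\,\e}|a^\e_Q|^r\Big)^{1/r}
\le C\,2^{-i\eta}\,2^{-in(\frac12-\frac1r)}=C\,2^{-i}.
\]
\qed

\begin{lemma}\label{Lcone}
Let $F=E_{\kappa,w}$ and $a\ge1$, and assume that $F$ has no critical value in $[a,\infty)$. If $\Gamma\in\cG_k$ and $F^*\le a$ on $\Gamma$, there is $\Gamma'\in\cG_{k+1}$ such that
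\[
\min\{F^*(u),F^*(-u)\}\le a\qquad\forall u\in\Gamma'.
\]
\end{lemma}

\proof Along a Palais--Smale sequence for $F$, the identity
\[
F(u)-\frac12F'(u)[u]=\Big(\frac12-\frac1r\Big)N(u)^r-\frac12\int_\Omega wu\,dx
\]
gives $N(u)^r\le C(1+\|u\|)$. The bound on $F(u)$ then shows that $\|u\|$ is bounded. Since $H^1_0$ is compactly embedded in $L^r$, the Palais--Smale condition follows.

For $u\in\Sigma$ the derivative of $s\mapsto F(su)$ is strictly concave on $[0,\infty)$. Hence, if $F^*(u)>0$, the maximum is attained at a unique $s(u)>0$ and is nondegenerate. So the continuous function $F^*$ is $C^1$ where it is positive, and its gradient on $\Sigma$ has norm $s(u)\|F'(s(u)u)\|$. Moreover $s(u)\ge c$ where $F^*\ge\frac12$. Thus $F^*$ satisfies the Palais--Smale condition and has no critical point at the levels in $[a,\infty)$. By the deformation lemma, $\{F^*\le a\}$ is a retract of $\{F^*\le a'\}$ for every $a'>a$.

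Contract $\Gamma$ to a point in $\Sigma$ and apply such a retraction. We get a continuous map $h:\Gamma\times[0,1]\to\{F^*\le a\}$ with $h(u,0)=u$ and $h(\cdot,1)$ constant. Setting $h(u,-s)=-h(-u,s)$ gives an odd continuous map from the suspension of $\Gamma$ to $\Sigma$. Its image is the required set.
\qed

\begin{prop}\label{PBL}
If $p<\frac n{n-2}$, then for every admissible norm and every $w\in L^2(\Omega)$ the functional \eqref{E} has a sequence of critical values tending to $+\infty$.
\end{prop}

\proof On the ray through $u\in\Sigma$, the maximum points $v$ of $E$ and of $I_0$ satisfy $N(v)^r\le C(1+I_0^*(u))$. Hence $|E^*-I_0^*|\le C(1+I_0^*)^{1/r}$. If the critical values were bounded above, Lemma \ref{Lcone} would give
\[
c_{k+1}(0)\le c_k(0)+C\,c_k(0)^{1/r}
\]
for large $k$, and so $c_k(0)\le Ck^{r/p}$. This contradicts Lemma \ref{Lgrowth}, because $\gamma>r/p$ when $p<\frac n{n-2}$.
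\qed

We now allow every subcritical $p$. Let $\cZ$ be the set of those $\kappa\in\R$ for which there is some $w$ in the range of $B^{1/2}$ such that the set of critical values of $E_{\kappa,w}$ is empty or bounded above. It is the increasing union of the sets $\cZ_L$, $L=1,2,\dots$, defined as follows: $\kappa\in\cZ_L$ if $|\kappa|\le L$ and there is $w=B^{1/2}g$ with $\|g\|_2\le L$ such that $E_{\kappa,w}$ has no critical value in $[L,\infty)$.

\begin{lemma}\label{Lrec}
Assume that $\cZ_L$ contains $M$ points with mutual distances at least $\delta\in(0,1]$, and write $c_k=c_k(L+1)$. If $0\le d<M$ and $c_k\ge L$, then
\[
c_{k+M-d}\le a+C\beta_{d+1}\,a^{2/r},\qquad\mbox{where }\ a=c_k+\frac{2ML^2}\delta ,
\]
and $C$ does not depend on $k,M,d,\delta$.
\end{lemma}

\proof Let $\kappa_1>\dots>\kappa_M$ be these points, $w_i$ the corresponding forcing terms, and $F_i=E_{\kappa_i,w_i}$. We have
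\[
\Big|\int_\Omega w_iu\,dx\Big|\le L\Big(\int_\Omega uBu\,dx\Big)^{1/2}\le\frac\delta4\int_\Omega uBu\,dx+\frac{L^2}\delta .
\]
So $F_i$ lies between two even functionals:
\beq\label{sand}
I_{\kappa_i-\delta/2}-\frac{L^2}{\delta}\le F_i\le I_{\kappa_i+\delta/2}+\frac{L^2}\delta .
\eeq
Take $a_0>c_k$ and $\Gamma_0\in\cG_k$ with $I^*_{L+1}\le a_0$ on $\Gamma_0$, and put $a_i=a_0+2iL^2/\delta$. Suppose that $\Gamma_{i-1}\in\cG_{k+i-1}$ and that $I^*_{\kappa_i+\delta/2}\le a_{i-1}$ on $\Gamma_{i-1}$; this is true for $i=1$. By \eqref{sand}, $F_i^*\le a_{i-1}+L^2/\delta$ on $\Gamma_{i-1}$. Lemma \ref{Lcone} and the first inequality in \eqref{sand} give $\Gamma_i\in\cG_{k+i}$ on which $I^*_{\kappa_i-\delta/2}\le a_i$. Since $\kappa_{i+1}+\delta/2\le\kappa_i-\delta/2$, the construction can be repeated. It ends with a set $\Gamma_M\in\cG_{k+M}$ on which $I^*_{-L-1}\le a_M$.

Intersect $\Gamma_M$ with a closed subspace of codimension at most $d$ on which $\int uBu\le\beta_{d+1}\|u\|_2^2$. The intersection belongs to $\cG_{k+M-d}$. On it, the bracket in \eqref{Istar} increases by at most $C\beta_{d+1}$ when $\kappa$ goes from $-L-1$ to $L+1$. Since $1-\frac{p-1}r=\frac2r$, it follows that $I^*_{L+1}\le a_M+C\beta_{d+1}a_M^{2/r}$ there. Now let $a_0\to c_k$.
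\qed

We can now state the multiplicity result.

\begin{teo}\label{TGEN}
Let $1<p<\frac{n+2}{n-2}$ and let $N$ be an admissible norm.

\noindent{\rm(a)} If $B$ has finite rank $d$, then $\cZ$ has at most $d$ elements.

\noindent{\rm(b)} If $\beta_j\le Cj^{-2m/n}$ for some $m>0$ such that
\beq\label{pm}
(n-2)p<n+2-\frac{2n}{n+m},
\eeq
then $\cZ$ has Lebesgue measure zero.

\noindent For every $\kappa\notin\cZ$ and every $w$ in the range of $B^{1/2}$, the equation $-\Delta u+\kappa Bu=f_N(u)+w$ has solutions $u_k\in H^1_0(\Omega)$ with $E_{\kappa,w}(u_k)\to+\infty$.
\end{teo}

\proof The last assertion is the definition of $\cZ$.

(a) Otherwise some $\cZ_L$ contains $d+1$ points. Lemma \ref{Lrec}, with $M=d+1$ and $\beta_{d+1}=0$, gives $c_{k+1}\le c_k+C$ for large $k$. This contradicts Lemma \ref{Lgrowth}.

(b) Otherwise some $\cZ_L$ has outer measure at least $2\eta$, with $\eta\in(0,1]$. For every $M$, a maximal subset of $\cZ_L$ with mutual distances at least $\eta/M$ then has at least $M$ points. Lemma \ref{Lrec} with $M=2d$ yields
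\[
c_{k+d}\le c_k+Cd^2+Cd^{-2m/n}(c_k+d^2)^{2/r}
\]
for all $d\ge1$ and all $k$ with $c_k\ge L$. Let $\vartheta=\frac n{r(n+m)}<\frac12$ and choose $d=\lceil c_k^\vartheta\rceil$. Both error terms are at most $Cc_k^{2\vartheta}\le Cd\,c_k^\vartheta$. By concavity,
\[
c_{k+d}^{1-\vartheta}\le c_k^{1-\vartheta}+Cd .
\]
Iterating, we find $c_k^{1-\vartheta}\le Ck$ for infinitely many $k$. But \eqref{pm} is equivalent to $(1-\vartheta)\gamma>1$, so Lemma \ref{Lgrowth} is again contradicted.
\qed

\begin{cor}\label{Cgen}
Let $1<p<\frac{n+2}{n-2}$.

\noindent{\rm(a)} For every $w\in L^2(\Omega)$, equation \eqref{rank} has infinitely many solutions in $H^1_0(\Omega)$ for all $\kappa\in\R$ except at most one.

\noindent{\rm(b)} Let $m$ be so large that \eqref{pm} holds. Let $Bu$ be the restriction to $\Omega$ of $(1-\Delta)^{-m}u$, where $u$ is extended by zero to $\R^n$. Then, for almost every $\kappa$, equation \eqref{smooth} has infinitely many solutions in $H^1_0(\Omega)$ for all $w\in H^m(\Omega)$.
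\end{cor}

\proof For (a), take $Bu=(\int wu)\,w$. For (b), write $B=RR^*$, where $Rg$ is the restriction to $\Omega$ of $(1-\Delta)^{-m/2}g$, for $g\in L^2(\R^n)$. The range of $B^{1/2}$ equals that of $R$, which is $H^m(\Omega)$. The numbers $\beta_j^{1/2}$ are the singular values of the embedding $H^m(\Omega)\subset L^2(\Omega)$, which are $O(j^{-m/n})$.
\qed

\section{Nonexistence of solutions for $p\ge\frac n{n-2}$}\label{S3}

We first construct a model problem on the circle $\T=\R/2\pi\Z$. The norms $\|\cdot\|_q$ on $\T$ refer to the normalized measure. Set
\[
\alpha=\frac{p-1}p\in(0,1),\qquad e_k(x)=\sqrt2\sin kx\quad(k\ge1),
\]
and let $A$ be the Fourier multiplier $|k|^\alpha$. We work with pairs $U=(Z,V)$, where $Z\in\R$ and $V=\sum V_ke_k$ is an odd function on $\T$. The norms
\[
|U|^2=Z^2+\sum V_k^2,\qquad \|U\|_\cX=|Z|+\|V\|_r,\qquad \|U\|^2=Z^2+\sum k^\alpha V_k^2
\]
define the spaces $\cL$, $\cX$ and $\cH$ respectively. We identify $V$ with $(0,V)$. Since $H^{\alpha/2}(\T)\subset L^{2p}(\T)$, we have $\cH\subset\cX\subset\cL$. The scalar product of $\cH$ is $\langle\cdot,\cdot\rangle$, while gradients of functions of $U$ are taken in $\cL$.

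The first lemma says that solutions on the circle cannot concentrate. It rests on a localized Pohozaev identity, related to the Hamiltonian identities of \cite{CS14,DG17}.

\begin{lemma}\label{Lflat}
Let $\mu>0$, $\beta\ge0$, $h\in C^1(\T)$, and let $v\in H^{\alpha/2}(\T)$ be a weak solution of
\[
Av=\mu v+\beta|v|^{p-1}v+h .
\]
Put $M=\|v\|_\infty$ and $\Lambda=\mu+\beta M^{p-1}$. Then $M$ is finite and
\[
M\le C\big(\|v\|_2+\Lambda^{-1}\|h\|_{C^1}\big),
\]
where $C$ depends only on $p$.
\end{lemma}

\proof We use the mapping properties of fractional integration on $\T$ \cite[Chapter XII]{Z59}. We start from $v\in L^{2p}$. The iteration $1/q\mapsto p/q-\alpha$, whose fixed point is $1/p$, gives $v\in L^\infty$ in finitely many steps. A bootstrap in H\"older spaces then gives $v\in C^1$.

We may assume $M>0$ and $\|h\|_\infty\le\Lambda M$. Then $\|Av\|_\infty\le2\Lambda M$, so the $C^\alpha$ seminorm of $v$ is at most $C\Lambda M$. If $|v(x_0)|=M$, it follows that
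\beq\label{peak}
|v(x)|\ge M/2\qquad\mbox{for }|x-x_0|\le c\Lambda^{-1/\alpha}.
\eeq

We regard functions on $\T$ as periodic functions on $\R$, so that
\[
Av(x)=c_\alpha\int_\R\frac{v(x)-v(y)}{|x-y|^{1+\alpha}}\,dy .
\]
Below, integrals without limits are over $(0,2\pi)$ or $(0,2\pi)\times\R$. In the double integrals, $x$ and $y$ may be exchanged by periodicity. Let $X$ be smooth and periodic, let $g=X'$, and let $\bar g(x,y)$ be the mean of $g$ between $x$ and $y$. Put
\[
d\omega=\frac{c_\alpha}4\,\frac{(v(x)-v(y))^2}{|x-y|^{1+\alpha}}\,dy\,dx,
\qquad\mbox{so that }\ \frac12\int vAv=\iint d\omega .
\]
Replace $v$ by $v\circ({\rm id}+\e X)^{-1}$ in the last identity, change variables on the right, and differentiate at $\e=0$. This gives
\[
\int Xv'Av=-\iint\big[g(x)+g(y)-(1+\alpha)\bar g(x,y)\big]d\omega .
\]
From $2v(x)(v(x)-v(y))=v(x)^2-v(y)^2+(v(x)-v(y))^2$ we also get
\[
\int gvAv=\frac12\int v^2Ag+\iint[g(x)+g(y)]\,d\omega .
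\]
Therefore
\beq\label{poh}
\int\Big(Xv'+\frac{1-\alpha}2gv\Big)Av=\frac{1-\alpha}4\int v^2Ag-(1+\alpha)\iint\Big[\frac{g(x)+g(y)}2-\bar g\Big]d\omega .
\eeq
Since $(v(x)-v(y))^2\le2v(x)^2+2v(y)^2$, the right-hand side has absolute value at most $C\int v^2\,\cW[g]$, where
\[
\cW[g](x)=\int_\R\frac{|g(x)-g(y)|+|g(x)-\bar g(x,y)|}{|x-y|^{1+\alpha}}\,dy .
\]
By the equation, the left-hand side of \eqref{poh} equals
\[
-\int g\,e-\int v\Big(Xh'+\frac{1+\alpha}2gh\Big),\qquad\mbox{where }\
e=\frac\alpha2\mu v^2+\Big(\frac1r-\frac1{2p}\Big)\beta|v|^r .
\]
As $r<2p$, we have $c\Lambda M^2|v/M|^r\le e\le C\Lambda v^2$.

Let $G$ be the probability density on $\R$ proportional to $(1+x^2)^{-(1+\alpha)/2}$. Then $\cW[G]\le CG$. Indeed, for $|y-x|\le(1+|x|)/2$ the numerator in $\cW[G]$ is at most $C|x-y|(1+|x|)^{-2-\alpha}$, and for the other $y$ it is at most $2G(x)+G(y)+|x-y|^{-1}$. For $\delta>0$ choose
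\[
G_\delta(x)=\frac1\delta\sum_{j\in\Z}G\Big(\frac{x-x_0+2\pi j}\delta\Big),\qquad
g=G_\delta-\frac1{2\pi},\qquad X(x)=\int_0^xg .
\]
We have $\int G_\delta=1$, $|X|\le1$ and $\int|g|\le2$. The operator $\cW$ is subadditive and ignores additive constants, so $\cW[g]\le C\delta^{-\alpha}G_\delta$. Hence \eqref{poh} gives
\beq\label{loc}
c\Lambda M^2\,Y\le C\Lambda\|v\|_2^2+C\delta^{-\alpha}\int G_\delta v^2+CM\|h\|_{C^1},
\qquad Y=\int G_\delta\Big|\frac vM\Big|^r .
\eeq
Take $\delta=R\Lambda^{-1/\alpha}$ with $R\ge1$. By \eqref{peak}, $Y\ge c/R$. By H\"older's inequality,
\[
\delta^{-\alpha}\int G_\delta v^2\le R^{-\alpha}\Lambda M^2Y^{2/r}\le CR^{\frac{p-1}{p+1}-\alpha}\Lambda M^2Y .
\]
Since $\alpha>\frac{p-1}{p+1}$, we can fix $R=R(p)$ so that this term is absorbed by the left-hand side of \eqref{loc}. Thus $\Lambda M^2\le C\Lambda\|v\|_2^2+CM\|h\|_{C^1}$, and the assertion follows.
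\qed

The construction depends on three large integers. We choose $W$ first, depending only on $p$, then $t\ge8W$, and finally $K$. Constants denoted by $C_W$ depend only on $p$ and $W$. The forcing term of the model is the linear functional
\[
\ell(U)=tZ+5\sum_{j\le 40t}V_j .
\]
Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac35]$ and $\theta=1$ on $[\frac45,\infty)$. For $U\in\cL\setminus\{0\}$ and $j>40t$ put
\[
\Pi_jV=\sum_{|k-j|\le W}V_ke_k,\qquad \omega_j=\frac{|\Pi_jV|^2}{|U|^2},\qquad\theta_j=\theta(\omega_j),
\]
so that
\beq\label{domega}
\nabla\omega_j=\frac2{|U|^2}\,(\Pi_jV-\omega_jU).
\eeq
Let $\cJ(U)=\{j>40t:\ \omega_j>\frac12\}$. Two windows that each carry more than half of $|U|^2$ must overlap. Hence $\cJ(U)$ has diameter at most $2W$. The functions $\omega_j$ are equicontinuous, so all the $\theta_j$ with $j\notin\cJ(U)$ vanish in a common neighbourhood of $U$. Define
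\beq\label{defs}
\begin{gathered}
S=\sum_{j>40t}\theta_jV_j,\qquad b=\frac5{2t}\sum_{j>40t}\theta_j\,j^{-\alpha}e_j,\\
\lambda=\frac{2Z+5S/t}{1+\|b\|^2},\qquad \zeta=\frac{5S}t-\lambda\|b\|^2,
\end{gathered}
\eeq
and
\[
\Psi(U)=(Z+\zeta,\ V-\lambda b),\qquad\Psi(0)=0 .
\]

\begin{lemma}\label{LPsi}
For $t$ large, $\Psi$ is an odd bijection of $\cL$, homogeneous of degree one, and a smooth diffeomorphism of each of $\cL\setminus\{0\}$, $\cX\setminus\{0\}$ and $\cH\setminus\{0\}$. For $U\in\cH\setminus\{0\}$,
\beq\label{iso}
\|\Psi(U)\|=\|U\|,\qquad \ell(\Psi(U))=\ell(U)+t\zeta(U).
\eeq
The inverse $\Theta=\Psi^{-1}$ satisfies $\frac12|h|\le|\Theta'(u)h|\le2|h|$ and
\beq\label{Theta}
\|\Theta(u)-u\|_\cX\le\frac{C_W}t|u|,\qquad
\|\Theta''(u)[h,h]\|_\cX\le\frac{C_W}t\,\frac{|h|^2}{|u|}.
\eeq
\end{lemma}

\proof The functions $\theta_j$ and $b$ are even and homogeneous of degree zero. The functions $S,\lambda,\zeta$ are odd and homogeneous of degree one. Locally the sums in \eqref{defs} have at most $2W+1$ terms, and $\|e_j\|_\infty=\sqrt2$. So $P=\Psi-{\rm id}$ is smooth on $\cL\setminus\{0\}$ and locally takes values in a finite dimensional subspace of $\cH$. For $i=0,1,2$, its $i$-th derivative has norm at most $C_Wt^{-1}|U|^{1-i}$ as a multilinear map from $\cL$ to $\cX$.

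For $t$ large, $P$ is thus $\frac12$-Lipschitz on $\cL$. Hence $\Psi$ is invertible, $\Theta$ is smooth away from $0$, and $\Theta'$ satisfies the stated bounds. The identity $\Theta={\rm id}-P\circ\Theta$ gives the assertions about $\cX$ and $\cH$ and the first estimate in \eqref{Theta}. Differentiating it twice gives the second.

Finally, $5S/t=2\langle b,V\rangle$ and $Z+\zeta=\lambda-Z$. Therefore
\[
\|\Psi(U)\|^2-\|U\|^2=\lambda^2(1+\|b\|^2)-2\lambda(Z+\langle b,V\rangle)=0 .
\]
The second identity in \eqref{iso} holds because $\ell(b)=0$.
\qed

Fix a smooth convex function $\psi$ on $[0,\infty)$ with $\psi=1$ on $[0,1]$ and $\psi'=\frac14$ on $[2,\infty)$. Then $a(\eta)=\psi(\eta)-\eta\psi'(\eta)$ takes values in $[\frac12,1]$, and $\psi(\eta)\le\eta$ for $\eta\ge1$. Set
\beq\label{N0}
N_0(U)=|U|\,\psi\Big(\frac{\|V\|_r}{K|U|}\Big)
=\max_{\eta\ge0}\Big\{a(\eta)|U|+\frac{\psi'(\eta)}K\|V\|_r\Big\},\qquad N_1=N_0\circ\Theta .
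\eeq

\begin{lemma}\label{Lnorm}
For $t$ large and every $K\ge1$, $N_1$ is an equivalent norm on $\cX$, of class $C^2$ away from $0$.
\end{lemma}

\proof By \eqref{N0}, $N_0$ is an equivalent norm on $\cX$, the function $N_0-\frac12|\cdot|$ is convex, and $|N_0'(U)h|\le2\|h\|_\cX$. Since $r>2$ and $\psi$ is constant near $0$, $N_0$ is $C^2$ away from $0$. By Lemma \ref{LPsi}, $N_1$ is even, homogeneous of degree one, comparable to $\|\cdot\|_\cX$, and $C^2$ away from $0$.

It remains to prove that $N_1''(u)[h,h]\ge0$ for $u\ne0$. Let $U=\Theta(u)$ and $H=\Theta'(u)h$. By homogeneity, $N_1''(u)[u,\cdot]=0$ and $\Theta'(u)u=U$. After adding a multiple of $u$ to $h$, we may therefore assume that $H$ is orthogonal to $U$ in $\cL$. Then
\[
N_1''(u)[h,h]=N_0''(U)[H,H]+N_0'(U)\Theta''(u)[h,h]\ge\frac{|H|^2}{2|U|}-\frac{C_W}t\,\frac{|h|^2}{|u|}.
\]
This is nonnegative for $t$ large, since $|H|\ge\frac12|h|$ and $|U|\le2|u|$.
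\qed

The model functional is
\beq\label{model}
E_1(u)=\frac12\|u\|^2-\frac1rN_1(u)^r-\ell(u),\qquad u\in\cH .
\eeq
The origin is not a critical point, because $\ell\ne0$. By \eqref{iso}, any other critical point is the image under $\Psi$ of a critical point $U\ne0$ of
\[
F(U)=\frac12\|U\|^2-\frac1rN_0(U)^r-\ell(U)-t\zeta(U).
\]

\begin{lemma}\label{Lpen}
If $t$ is large in terms of $W$, and $K$ is large in terms of $W$ and $t$, every critical point $U\ne0$ of $F$ satisfies
\[
\|V\|_r\le K|U|,\qquad |U|^p\ge\frac t4,\qquad \frac{|Z|}{|U|}\le\frac{4t}{|U|^p}.
\]
\end{lemma}

\proof Near $U$, formulas \eqref{defs} express $t\zeta$ as a smooth function of $Z$ and of $V_j,\omega_j$ with $j\in\cJ(U)$. Its partial derivatives in $Z$ and $V_j$ are bounded by $C_W$, and those in $\omega_j$ by $C_W|U|$. By \eqref{domega},
\[
t\nabla\zeta=\nu U+(h_0,h_1),\qquad |\nu|\,|U|+|h_0|+|h_1|\le C_W .
\]
Here $h_1$ involves at most $4W+1$ modes $e_k$, each with $|k-j|\le W$ for some $j\in\cJ(U)$. For such $j$ we have $(j-W)^\alpha|U|^2\le2\|V\|^2$. Hence
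\beq\label{h1}
\|h_1\|_{C^1}\le C_W\Big(1+\big(\|V\|^2/|U|^2\big)^{1/\alpha}\Big).
\eeq
Write $N_0=N_0(U)$ and
\[
\eta=\frac{\|V\|_r}{K|U|},\qquad \mu=\frac{a(\eta)N_0^p}{|U|},\qquad
\beta=\frac{\psi'(\eta)N_0^p}{K\|V\|_r^p},\qquad h=h_1+5\sum_{j\le40t}e_j,
\]
with $\beta=0$ if $\eta\le1$. The equation $F'(U)=0$ reads
\beq\label{EL}
(1-\mu-\nu)Z=t+h_0,\qquad AV=(\mu+\nu)V+\beta|V|^{p-1}V+h .
\eeq
The second equation holds against all test functions, since its terms are odd. For $t$ large the first one gives
\beq\label{root}
t/2\le|1-\mu|\,|Z|\le2t .
\eeq
As $|Z|\le|U|\le N_0$, we get $t/2\le N_0+N_0^p$. So $N_0^p\ge t/4$ and $\mu|U|\ge t/8$. In particular $|\nu|\le\mu/2$ for $t$ large.

Assume by contradiction that $\eta>1$. In this paragraph the constants may depend on $W$ and $t$, but not on $K$. Let $M=\|V\|_\infty$ and $\Lambda=\mu+\nu+\beta M^{p-1}$; then $\Lambda|U|\ge t/16\ge1$. Testing \eqref{EL} with $V$ gives
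\[
\|V\|^2\le\Lambda|U|^2+C|U|\le C\Lambda|U|^2 .
\]
By \eqref{h1}, $\|h\|_{C^1}\le C(1+\Lambda^{1/\alpha})$. Since $\frac1\alpha-1=\frac1{p-1}$, Lemma \ref{Lflat} yields
\beq\label{Mbound}
M\le C\big(|U|+\Lambda^{\frac1{p-1}}\big).
\eeq
On the other hand, $\eta>1$ implies $|U|\le N_0\le\|V\|_r/K\le M/K$. Hence $\beta\le K^{-p}$ and
\[
\mu\le K^{-p}\,\frac{\|V\|_r^p}{|U|}\le K^{-p}\,\frac{\|V\|_r^r}{|U|^2}\le K^{-p}M^{p-1}.
\]
Thus $\Lambda\le3K^{-p}M^{p-1}$, and \eqref{Mbound} gives $M\le CM/K$. This is impossible for $K$ large.

So $\eta\le1$, and then $N_0=|U|$ and $\mu=|U|^{p-1}$. We have already shown that $N_0^p\ge t/4$. In particular $\mu\ge2$ for $t$ large, and the last assertion follows from \eqref{root}.
\qed

\begin{prop}\label{Pmodel}
The integers $W,t,K$ can be chosen so that $N_1$ is an equivalent norm on $\cX$ and the functional \eqref{model} has no critical point.
\end{prop}

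\proof In this proof $C$ depends only on $p$ and on the fixed function $\theta$. Let $U\ne0$ be a critical point of $F$, with $t,K$ as in the previous lemmas. Put $\xi=|U|^p$ and $y_k=V_k/|U|$. By Lemma \ref{Lpen},
\[
\xi\ge t/4\ge2W,\qquad |Z|/|U|\le4t/\xi,
\]
and the gradient of $\frac1rN_0^r$ at $U$ is $|U|^{p-1}U=\xi^\alpha U$.

We have $t\zeta=5S-t\lambda\|b\|^2$. The gradient of the last term has norm at most $C_W/t$, which is at most $1$ for $t$ large. Set $\theta_k=1$ for $k\le40t$. By \eqref{domega} and the identity $|U|\xi^\alpha=\xi$, the equation $\partial F/\partial V_k=0$ becomes
\beq\label{diag}
d_k\,y_k=5\theta_k+\e_k,\qquad d_k=\delta_k-q_k,\qquad\sum_k\e_k^2\le1,
\eeq
where
\[
\delta_k=\xi\big((k/\xi)^\alpha-1\big),\qquad
q_k=10\sum_{j\in\cJ(U)}\theta'(\omega_j)\,y_j\big({\bf 1}_{\{|j-k|\le W\}}-\omega_j\big).
\]
By the Cauchy--Schwarz inequality, $|q_k|\le C\sqrt W$. By the mean value theorem, $|\delta_k|\ge\frac\alpha2\min\{|k-\xi|,\xi\}$.

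Consider first the indices with $|k-\xi|\ge W/4$. For $W$ large we have $|q_k|\le|\delta_k|/2$. So $d_k$ has the sign of $k-\xi$, and
\[
|y_k|\le C\,\frac{\theta_k+|\e_k|}{\min\{|k-\xi|,\xi\}} .
\]
Moreover $\sum\theta_k^2\le40t+2W+1\le C\xi$. Summing separately over $k\le2\xi$ and $k>2\xi$, we find
\beq\label{tail}
\sum_{|k-\xi|\ge W/4}y_k^2\le\frac CW+\frac C\xi\le\frac CW .
\eeq

Now let $|k-\xi|\le W/2$. We claim that $\theta_k=1$. This holds by definition if $k\le40t$. Otherwise $\xi\ge20t$, so $Z^2\le|U|^2/25$. The window $[k-W,k+W]$ contains $[\xi-\frac W4,\xi+\frac W4]$. Hence \eqref{tail} gives $\omega_k\ge1-\frac1{25}-\frac CW\ge\frac45$ for $W$ large, which proves the claim. Since $|y_k|\le1$, it follows from \eqref{diag} that
\beq\label{four}
|d_k|\ge4\qquad\mbox{for }|k-\xi|\le W/2 .
\eeq
If $k$ and $k+1$ both lie in this range, then $k\ge\xi/2$, so $0\le\delta_{k+1}-\delta_k\le2$. Also, by \eqref{tail},
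\[
|q_{k+1}-q_k|\le C\big(|y_{k+1+W}|+|y_{k-W}|\big)\le C/\sqrt W\le1
\]
for $W$ large. Hence $|d_{k+1}-d_k|\le3$. In view of \eqref{four}, $d_k$ cannot change sign in this range. But it is negative at the left end and positive at the right end, a contradiction.
\qed

So far we have only used $p>1$. The next lemma places the model inside $H^1_0(\Omega)$.

\begin{lemma}\label{Lemb}
Let $p\ge\frac n{n-2}$ and $w\in L^2(\Omega)\setminus\{0\}$. There are a linear isometry $J:\cH\to H^1_0(\Omega)$ and a number $\tau>0$ such that
\[
\|JU\|_r\le C\|U\|_\cX,\qquad \|J^*u\|_\cX\le C\|u\|_r,\qquad \int_\Omega w\,JU\,dx=\tau\ell(U)
\]
for all $U\in\cH$ and $u\in H^1_0(\Omega)$. Here $J^*:H^1_0(\Omega)\to\cH$ is the adjoint of $J$.
\end{lemma}

\proof Put $s=\alpha/2$. The assumption on $p$ means exactly that $s\ge1/n$. Let $D$ be the square root of the Dirichlet Laplacian of $\Omega$. It is a unitary operator from $H^1_0(\Omega)$ onto $L^2(\Omega)$. With $r'=r/(r-1)$, it satisfies (see \cite{Se71,Se72})
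\beq\label{riesz}
\|Du\|_{r'}\asymp\|\nabla u\|_{r'}\qquad\forall u\in H^1_0(\Omega).
\eeq

Choose a dyadic cube $Q_0$ with $l(Q_0)\le1$ such that all the wavelets $\varphi_Q^\e$ with $Q\subset Q_0$ are supported in a fixed compact subset of $\Omega$. Bisect $Q_0$ repeatedly, using the coordinate directions in cyclic order. This associates with every dyadic arc $I$ of generation $j\ge0$ a box $R_I\subset Q_0$ of measure $2^{-j}|Q_0|$, in a way that preserves inclusion and disjointness. Since $s\ge1/n$, the box $R_I$ is a union of dyadic cubes of side $l_j=2^{-\lceil sj\rceil}l(Q_0)$.

As $n\ge3$, there are $2^n-1\ge2n$ types $\e$. Assign disjoint pairs of types to the residue classes modulo $n$. For a cube $Q\subset Q_0$ of side $l_j$, let $\varphi_{Q,j}$ be a unit vector, orthogonal to $D^{-1}w$ in $L^2$, in the span of the two wavelets $\varphi_Q^\e$ assigned to $j$ mod $n$. For $I$ of generation $j$ put
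\[
T\varphi_I=\sum_{Q\subset R_I,\ l(Q)=l_j}\Big(\frac{|Q|}{|R_I|}\Big)^{1/2}\varphi_{Q,j}.
\]
If $l_j=l_{j'}$, then $|j-j'|<1/s\le n$. So different arcs use different wavelets. Thus $T$ extends to an isometry from the mean zero functions in $L^2(\T)$ into $L^2(\Omega)$, and its range is orthogonal to $D^{-1}w$.

For $f=\sum f_I\varphi_I$, the sum on the right of \eqref{wav} corresponding to $Tf$ is
\[
\sum_If_I^2\,l_j^{-2\sigma}|R_I|^{-1}{\bf 1}_{R_I}\asymp\sum_If_I^2\,|I|^{-2\sigma s-1}{\bf 1}_{R_I},
\]
where $j$ is the generation of $I$. For the normalized measures on $Q_0$ and $\T$, the families $({\bf 1}_{R_I})$ and $({\bf 1}_I)$ have the same joint distribution. Applying \eqref{wav} in $\R^n$ and on $\T$, we obtain
\beq\label{Tb}
\|Tf\|_{H^{\sigma,q}(\R^n)}\le C\|A^{\sigma/2}f\|_q\qquad\mbox{for }\sigma=\pm1,\quad1<q<\infty .
\eeq

Define $J_0V=D^{-1}TA^{1/2}V$. This is an isometry from $\{Z=0\}\subset\cH$ into $H^1_0(\Omega)$, and $\int wJ_0V=0$. For $g\in C_c^\infty(\Omega)$, \eqref{Tb} and \eqref{riesz} give
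\[
\Big|\int_\Omega g\,J_0V\,dx\Big|\le C\|TA^{1/2}V\|_{H^{-1,r}}\|D^{-1}g\|_{H^{1,r'}}\le C\|V\|_r\|g\|_{r'} .
\]
Hence $\|J_0V\|_r\le C\|V\|_r$. If $g$ is an odd trigonometric polynomial, then $TA^{-1/2}g\in H^1_0(\Omega)$ by \eqref{Tb}, and
\[
\frac1{2\pi}\int_0^{2\pi}g\,J_0^*u\,dx=\langle A^{-1}g,J_0^*u\rangle=\int_\Omega u\,DTA^{-1/2}g\,dx\le C\|u\|_r\|g\|_{r'} .
\]
Hence $\|J_0^*u\|_r\le C\|u\|_r$.

Let $\phi\in H^1_0(\Omega)$ solve $-\Delta\phi=w$. It is orthogonal to the range of $J_0$, so $J_1(Z,V)=Z\phi/\|\phi\|+J_0V$ is an isometry. Its adjoint is $J_1^*u=(\|\phi\|^{-1}\int wu,\ J_0^*u)$. Thus $J_1$ satisfies the two required estimates, and $\int wJ_1U=\|\phi\|Z$.

Finally write $\ell=\langle U_\ell,\cdot\rangle$, and let $O$ be the orthogonal reflection of $\cH$ that exchanges $U_\ell/\|U_\ell\|$ and $(1,0)$. Since $U_\ell$ has finitely many nonzero coordinates, $O=O^*$ is bounded on $\cX$. So $J=J_1O$ has all the stated properties, with $\tau=\|\phi\|/\|U_\ell\|$.
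\qed

We can now prove that Proposition \ref{PBL} is sharp.

\begin{teo}\label{TNON}
Let $\Omega\subset\R^n$, $n\ge3$, be any smooth bounded domain, and let $\frac n{n-2}\le p<\frac{n+2}{n-2}$. For every $w\in L^2(\Omega)\setminus\{0\}$ there is an admissible norm $N$ on $L^{p+1}(\Omega)$ such that problem \eqref{PN} has no solution in $H^1_0(\Omega)$.
\end{teo}

\proof Take $N_1$ from Proposition \ref{Pmodel} and $J,\tau$ from Lemma \ref{Lemb}. By density, $J$ and $J^*$ extend to bounded operators between $\cX$ and $L^r(\Omega)$, and $J^*J={\rm id}$. Define
\[
N(u)^r=\tau^{1-p}N_1(J^*u)^r+\|u-JJ^*u\|_r^r .
\]
Since $u=JJ^*u+(u-JJ^*u)$, this is an equivalent norm on $L^r(\Omega)$. Both terms on the right are $C^1$, so $N$ is admissible.

Suppose that $u$ is a critical point of \eqref{E}, and write $J^*u=\tau v$. The function $u-JJ^*u$ does not change when an element of the range of $J$ is added to $u$. Hence, for every $U\in\cH$,
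\[
0=E'(u)[JU]=\tau\Big(\langle v,U\rangle-N_1(v)^pN_1'(v)U-\ell(U)\Big)=\tau E_1'(v)[U],
\]
where the middle term is understood to vanish if $v=0$. This contradicts Proposition \ref{Pmodel}.
\qed

\section{Final remarks}

\begin{rem}{\em
The exceptional value allowed by Theorem \ref{TGEN}(a) does occur. Let $N$ be the norm of Theorem \ref{TNON} and $Bu=(\int wu)w$. Then $\cZ=\{0\}$: the equation $-\Delta u+\kappa Bu=f_N(u)+w$ has no solution for $\kappa=0$ and infinitely many for every $\kappa\ne0$.

The two exponents in the conjecture thus have different meanings. The symmetric levels grow at least like $k^\gamma$. The condition $p<\frac n{n-2}$ says that $\gamma>\frac{p+1}p$, and this is what is needed to treat every admissible norm. The condition $p<\frac{n+2}{n-2}$ says that $\gamma>1$, and this is enough for all but one value of $\kappa$.
}\end{rem}

\begin{rem}{\em
Theorem \ref{TGEN} also applies to local systems. Take $B=(-\Delta)^{-1}$ with Dirichlet conditions, so that $m=1$ and the range of $B^{1/2}$ is $H^1_0(\Omega)$. If $p<\frac{n^2+n+2}{(n+1)(n-2)}$, then for almost every $\kappa$ the system of FitzHugh--Nagumo type
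\[
-\Delta u+\kappa v=|u|^{p-1}u+w,\quad-\Delta v=u\quad\mbox{in }\Omega,\qquad u=v=0\quad\mbox{on }\partial\Omega
\]
has infinitely many solutions for every $w\in H^1_0(\Omega)$. For $n=3$ the range is $p<\frac72$. It includes the cubic nonlinearity, which lies outside the Bahri--Lions range $p<3$.
}\end{rem}

\begin{rem}{\em
Theorem \ref{TGEN} gives no bounds that would allow us to let $\kappa\to0$, and by Theorem \ref{TNON} this is impossible for a general admissible norm. A proof of the Bahri--Lions conjecture must therefore use a property of $\int|u|^{p+1}$ that is lost under equivalent renorming. Locality, on which the gluing approach of \cite{MP21} relies, is such a property. The norm in Theorem \ref{TNON} depends on $w$, and we do not know whether it can be taken arbitrarily close to a multiple of the usual one.
}\end{rem}

\end{document}
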